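# Adiabatic non-equilibrium steady states when bound states meet the continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sample coupled to two leads is at equilibrium in the remote past, and a bias is switched on adiabatically. Cornean, Duclos and Purice found the limiting state when finitely many eigenvalues stay away from the continuous spectrum. We remove these assumptions for all biases outside countably many rays and countably many points on each other ray. The eigenvalues may be infinitely many, embedded, or created at a threshold. An exceptional set is unavoidable: in every dimension, the strong limit can fail to exist on a half-line of biases. For one-dimensional leads we compute the weak limit for every bias.

## 1. Introduction

### 1.1 Generalities

In the partition free approach to quantum transport [2], the sample and the leads are coupled from the start and share one equilibrium state, which is then disturbed by a bias. Cornean, Duclos and Purice [3] proved that the density matrix converges strongly when the switching becomes infinitely slow. They assume that, throughout the switching, there are no embedded eigenvalues and a fixed finite number of eigenvalues keeps away from the continuous spectrum. They leave open the cases of infinitely many eigenvalues, of eigenvalues entering the continuum, and of a degenerate initial spectrum.

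The closest later work is by Cornean, Jensen and Nenciu [5]. For a one-site dot with lattice leads, they found that a bound state coming out of the continuum is occupied according to the Fermi function at the band edge. Their bias jumps over the critical value, and the jump tends to zero after the adiabatic limit. They state continuous switching as an open problem.

Smooth passage through a threshold *eigenvalue* has been controlled in adiabatic pair creation [11] and in a weakly coupled Wigner–Weisskopf model [4]. The latter paper leaves threshold *resonances* open. Fedotov [8] analysed a particular one-dimensional well that loses its eigenvalues.

We treat smooth switching in the waveguide model of [3], with threshold eigenvalues and resonances of any multiplicity. Our approximate solutions are superpositions of outgoing solutions over the energy. This idea comes from work on zero-range potentials by Demkov [6] and Devdariani [7]. Devdariani found that a level touching the continuum quadratically keeps about 38% of its population. Sokolovski and Pons [12, 13] argued formally that such constants are universal, and computed them numerically for other orders of contact. We prove this universality in our model and find the constants for all integer orders.

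One question remains open here. For leads of dimension at least two, we do not decide whether the full *weak* limit exists at every exceptional bias.

### 1.2 The model

Let $\mathcal L\subset\mathbb R^{d+1}$, $d\ge0$, be a smooth connected open set with longitudinal coordinate $x$. For $|x|>\tilde a$ it is a cylinder with smooth bounded connected cross-section $\mathfrak D$, and the remaining part is bounded. Fix $a>\tilde a$. The leads are $\mathcal L_\pm=\mathcal L\cap\{\pm x>a\}$, with coordinate $r=|x|-a$, and $\mathcal C=\mathcal L\cap\{|x|<a\}$. Let $\Pi_\pm,\Pi_0$ be the corresponding projections in $\mathcal H=L^2(\mathcal L)$.

For a real $w\in C_0^\infty(\mathcal L)$ supported in $|x|\le\tilde a$, and a bias $(v_-,v_+)\ne0$, put
$$H=-\Delta_D+w,\qquad V=v_-\Pi_-+v_+\Pi_+,\qquad K(\kappa)=H+\kappa V .$$
Let $\mathring H$ be $H$ with additional Dirichlet conditions at $x=\pm a$.

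Let $\lambda_1<\lambda_2\le\dots$ and $\varphi_n$ be the Dirichlet eigenvalues and normalized eigenfunctions of $\mathfrak D$. If $d=0$, then $\mathcal L=\mathbb R$ and there is only $\lambda_1=0$. The *channel* $(n,\sigma)$ consists of the functions $g(r)\varphi_n$ on $\mathcal L_\sigma$. Its *threshold line* is $\kappa\mapsto\lambda_n+\kappa v_\sigma$.

We use one result of [3, §§3 and 5], whose proof needs neither the assumptions on eigenvalues nor a sign of $w$. The operator $K(1)$ has no singular continuous spectrum, and
$$\Xi_0=\operatorname*{s-lim}_{s\to-\infty}e^{isK(1)}e^{-is(\mathring H+V)}(\Pi_-+\Pi_+)$$
maps $(\Pi_-+\Pi_+)\mathcal H$ unitarily onto $E_{ac}(K(1))\mathcal H$.

### 1.3 The state and the Liouville equation

Let $\chi$ be smooth, with $\chi'>0$ on $(-\infty,0)$, $\chi(0)=1$ and $\chi\in L^1(\mathbb R_-)$. Let $W_\eta$ solve $i\partial_sW_\eta=K(\chi(\eta s))W_\eta$ with $W_\eta(0)=1$. The norm limit $\omega_\eta=\lim_{s\to-\infty}W_\eta(s)^*e^{-isH}$ exists and is unitary.

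Put $\rho_{eq}(E)=(1+e^{(E-\mu)/k_BT_0})^{-1}$ and $H_\eta=\omega_\eta H\omega_\eta^*$. The solution of the Liouville equation which equals $\rho_{eq}(H)$ at $-\infty$ is
$$\rho_\eta(t)=W_\eta(t)\rho_{eq}(H_\eta)W_\eta(t)^* .$$

### 1.4 The main results

**Definition 1.1.** A *branch* on an open interval in $(0,\infty)$ is a real analytic pair $(\varepsilon(\kappa),P(\kappa))$ with $K(\kappa)P(\kappa)=\varepsilon(\kappa)P(\kappa)$. Here $P(\kappa)\neq0$ is an orthogonal projection of finite rank, equal to the whole eigenprojection for all but countably many $\kappa$.

Continue a branch through $\kappa=1$ to the left as far as possible. The endpoint $\kappa_*\ge0$ is its *birth point*. Since $|\varepsilon'|\le\|V\|$, the limit $\varepsilon(\kappa_*)$ exists.

Distinct branches through $1$ have orthogonal ranges there. The bias is *stable* if these ranges span the point subspace of $K(1)$. By Rellich's theorem, this holds in particular when $K(1)$ has no embedded eigenvalues.

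**Definition 1.2.** A *threshold solution* at the energy $\lambda_n+\kappa v_\sigma$ is a nonzero Dirichlet solution of $(K(\kappa)-\lambda_n-\kappa v_\sigma)\Phi=0$ which is square integrable up to terms constant in $r$ in the channels having this threshold. The bias is *transversal* if, for all $\kappa>0$:

- **(T1)** $\langle\Phi,(V-v_\sigma)\Phi\rangle\ne0$ for every such $\Phi$ that is square integrable on the support of $V-v_\sigma$.
- **(T2)** If $v_-v_+>0$ and $v_-\ne v_+$, there is no threshold solution at a common threshold of the two leads.

Transversality depends only on the ray through $(v_-,v_+)$.

**Theorem 1.3.** *Fix $t$. The following limits hold strongly as $\eta\searrow0$.*

1. *For every bias, $\rho_\eta(t)E_{ac}(K(1))\to\Xi_0\rho_{eq}(\mathring H)\Xi_0^*$.*
2. *For every bias and every branch through $1$ with $\kappa_*=0$, we have $\rho_\eta(t)P(1)\to\rho_{eq}(e)P(1)$ with $e=\varepsilon(0)$.*
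3. *Suppose that the bias is transversal and $\kappa_*>0$. Exactly one threshold line $\lambda_n+\kappa v_\sigma$ meets $\varepsilon$ at $\kappa_*$ and lies above it just to the right of $\kappa_*$. Then $\rho_\eta(t)P(1)\to\rho_{eq}(e)P(1)$ with $e=\lambda_n$.*

*Hence, for a stable bias which is transversal or has only zero birth points,*
$$\operatorname*{s-lim}_{\eta\searrow0}\rho_\eta(t)=\Xi_0\rho_{eq}(\mathring H)\Xi_0^*+\sum_j\rho_{eq}(e_j)P_j(1).\tag{1.1}$$
*The sum runs over the branches through $1$ and may be infinite.*

Under the hypotheses of [3], the bias is stable and all birth points are zero. Parts 1 and 2, which need only $\chi\in C^2$, therefore contain the main theorem of [3]. The next result shows that the conditions for (1.1) rarely fail, whatever $\mathcal L$ and $w$ are.

**Theorem 1.4.** *Every bias with $v_-v_+\le0$ or $v_-=v_+$ is transversal. Of the other rays, all but countably many are transversal. On every ray, all but countably many biases are stable.*

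To describe what happens without transversality, let $v_-<v_+$ and $\Theta(\kappa)=\lambda_1+\kappa v_-$. Let $\varepsilon_j(\kappa)\le\Theta(\kappa)$ be the $j$-th min-max value of $K(\kappa)$. A *contact* is a boundary point $\kappa_0>0$ of the set $\{\varepsilon_j<\Theta\}$. It has *order* $\ell$ if $\Theta-\varepsilon_j\asymp|\kappa-\kappa_0|^{2\ell}$ as $\kappa\to\kappa_0$ within that set. Define
$$p_\ell=0\quad(\ell\text{ odd}),\qquad p_\ell=\prod_{k=1}^{\ell/2}\frac{\sin^2\frac{(2k-1)\pi}{2\ell+1}}{\sin^2\frac{2k\pi}{2\ell+1}}\in(0,1)\quad(\ell\text{ even}).\tag{1.2}$$

**Theorem 1.5.** *Let $v_-<v_+$, and let either $d=0$ or $j=1$. Suppose that $\varepsilon_j(1)<\Theta(1)$, with normalized eigenvector $\phi_j$. The contacts are isolated and have integer orders. Let $R_j$ be the product of the $p_\ell$ over the contacts in $(0,1)$. Then, weakly,*
$$\rho_\eta(t)\phi_j\rightharpoonup\big[R_j\,\rho_{eq}(\varepsilon_j(0))+(1-R_j)\,\rho_{eq}(\lambda_1)\big]\phi_j .$$
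*The convergence is strong if and only if $R_j\in\{0,1\}$ or $\varepsilon_j(0)=\lambda_1$.*

If $d=0$, there are no embedded eigenvalues, and equal biases are covered by (1.1). So **for $d=0$ the weak limit exists, and is explicit, for every $w$ and every bias.**

**Corollary 1.6.** *For every $d\geq 0$ there is a sample, with $w=0$ if $d\ge1$, and a half-line of biases on which $\rho_\eta(t)$ has no strong limit. There $R_1=p_2=(3-\sqrt5)/2$.*

The number $p_2$ is Devdariani's constant. The values $p_4\approx0.219$ and $p_6\approx0.153$ are close to the numerical fit $(0.65+\ell)^{-1}$ of [13].

### 1.5 Reduction to bounded slow times

For fixed $t$, $W_\eta(t)\to e^{-itK(1)}$ in norm. All the limits above are invariant under this group, so we may take $t=0$. The spectra have a common lower bound, so we may replace $\rho_{eq}$ by a real $f\in C_0(\mathbb R)$.

Put $\kappa(t)=\chi(-t)$ for $t\ge0$, and let $U(t,t')$ be the propagator of
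$$i\eta\,\partial_t\psi=K(\kappa(t))\psi .\tag{1.3}$$
Then $U(T,0)$ is the complex conjugate of $W_\eta(-T/\eta)$. With $A_\eta(T)=U(0,T)f(K(\kappa(T)))U(T,0)$, we have
$$\lim_{T\to\infty}\ \sup_\eta\big\|\overline{f(H_\eta)}-A_\eta(T)\big\|=0 .\tag{1.4}$$
Indeed, the $s$-derivative of $W_\eta(s)^*(K(\chi(\eta s))-z)^{-1}W_\eta(s)$ has norm at most $\eta\chi'(\eta s)\|V\||\operatorname{Im}z|^{-2}$, and resolvents span a dense subspace of $C_0(\mathbb R)$. Eigenspaces of $K(1)$ are invariant under conjugation, so on them it suffices to study $A_\eta(T)$.

## 2. A road map of the proofs

Here we state three propositions and deduce Theorems 1.3 and 1.5 from them. Unless stated otherwise, $o(1)$ refers to $\eta\searrow0$ with all other parameters fixed.

### 2.1 The contribution of the continuous spectrum

**Proposition 2.1.** *For every bias, $f(H_\eta)\Xi_0\to\Xi_0f(\mathring H)$ strongly.*

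This gives Theorem 1.3(1).

### 2.2 The contribution of the point spectrum

We use the adiabatic theorem without a gap [1, 14] in the following form. Let $P(t)$ be a $C^2$ family of finite rank projections onto eigenvectors of $K(\kappa(t))$ with eigenvalue $E(t)$. If $P(t)$ is the whole eigenprojection for almost every $t\in[t_1,t_2]$, then
$$\|(1-P(t_2))U(t_2,t_1)P(t_1)\|\to0 .\tag{2.1}$$

Let $\Theta$ be a threshold line. A bounded family $\Psi_\eta$, given at time $t$, *escapes at* $\Theta$ if, for every $T\ge t$ and $f\in C_0(\mathbb R)$,
$$U(T,t)\Psi_\eta\rightharpoonup0,\qquad \big[f(K(\kappa(T)))-f(\Theta(\kappa(T)))\big]U(T,t)\Psi_\eta\to0 .$$
Such families form a linear space, closed for the seminorm $\limsup_\eta\|\cdot\|$.

**Proposition 2.2.** *Let the bias be transversal, and let a branch through $1$ have birth point $\kappa_*=\kappa(t_*)>0$. Then the line in Theorem 1.3(3) exists and is unique. For $t_2>t_*$ and $\psi\in\operatorname{Ran}P(1)$, the family $U(t_2,0)\psi$ escapes at this line.*

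Let $\psi\in\operatorname{Ran}P(1)$. If $\kappa_*=0$, then (2.1) gives $A_\eta(T)\psi\to f(\varepsilon(\kappa(T)))\psi$. If $\kappa_*>0$, Proposition 2.2 gives $A_\eta(T)\psi\to f(\lambda_n+\kappa(T)v_\sigma)\psi$ for $T>t_*$. Letting $T\to\infty$ in (1.4) proves Theorem 1.3.

### 2.3 Contacts of arbitrary order

In the setting of Theorem 1.5, the eigenvalue $\varepsilon_j(\kappa(t))$ is simple whenever it lies below $\Theta$. Let $b(t)$ be a real normalized eigenvector.

**Proposition 2.3.** *The contacts are isolated and have integer orders. The eigenvalue exists on both sides of a contact exactly when its order is even.*

*Suppose that $b(t_1)$ exists and that $[t_1,t_2]$ contains exactly one contact time, which is interior and has order $\ell$. Then*
$$U(t_2,t_1)b(t_1)=c_\eta b(t_2)+\Psi_\eta ,$$
*where $|c_\eta|^2\to p_\ell$ and $\Psi_\eta$ escapes at $\Theta$. For odd $\ell$ the first term is absent. The same holds for a smooth increasing $\kappa(t)$ whose derivative is nonzero at the contact.*

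If a contact in $(0,1)$ has odd order, then $U(T,0)\phi_j$ escapes for large $T$. The limit is then $f(\lambda_1)\phi_j$, and it is strong.

Otherwise, let $T$ not be a contact time, and let $R(T)$ be the product of the $p_\ell$ over the contacts passed before $T$. Put $c_\eta=\langle b(T),U(T,0)\phi_j\rangle$ and $\Theta_T=\Theta(\kappa(T))$. Proposition 2.3 and (2.1) give $|c_\eta|^2\to R(T)$ and
$$A_\eta(T)\phi_j=f(\Theta_T)\phi_j+\big[f(\varepsilon_j(\kappa(T)))-f(\Theta_T)\big]c_\eta U(0,T)b(T)+o(1).$$
Applied to $\kappa(T-t)$, after complex conjugation, the proposition gives $U(0,T)b(T)-\bar c_\eta\phi_j\rightharpoonup0$. Letting $T\to\infty$ yields the weak limit in Theorem 1.5.

The same formula for $f^2$ shows that $\|f(H_\eta)\phi_j\|^2$ exceeds the squared norm of the weak limit, asymptotically, by
$$R_j(1-R_j)\big(f(\varepsilon_j(0))-f(\lambda_1)\big)^2 .$$
Since $\rho_{eq}$ is injective, this proves the criterion for strong convergence.

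## 3. The continuous subspace: proof of Proposition 2.1

We use Cook's method, as in [3, 5]. Let $J$ be a smooth cutoff on the leads, equal to $0$ for $r\le1/2$ and to $1$ for $r\ge1$. Let $g$ lie in one channel $(n,\sigma)$, with sine transform in $C_0^\infty(0,\infty)$. Put
$$g_\eta(s)=e^{-iv_\sigma\int_0^s\chi(\eta s')ds'}e^{-is\mathring H}g,\qquad \eta\ge0 .$$
Integration by parts in the momentum gives $\|[H,J]g_\eta(s)\|+\|(1-J)g_\eta(s)\|\le C(1+s^2)^{-1}$, uniformly in $\eta$. Hence
$$\Xi_\eta g:=\lim_{s\to-\infty}W_\eta(s)^*Jg_\eta(s)=Jg-i\int_{-\infty}^0W_\eta(s)^*[H,J]g_\eta(s)\,ds ,$$
and $\Xi_\eta g\to\Xi_0g$ by dominated convergence.

The class of such $g$ is invariant under $(\mathring H-z)^{-1}$. The same bound gives $(H_\eta-z)^{-1}\Xi_\eta g=\Xi_\eta(\mathring H-z)^{-1}g$. Let $\eta\searrow0$ and use density. ∎

## 4. Spectral analysis of the branches

We use Rellich's theorem [9, Ch. VII] and the following consequence of the Smith normal form. The kernel of an analytic matrix function of one variable is, outside a discrete set, spanned locally by analytic vectors that are everywhere linearly independent. We call their span the *generic kernel*.

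### 4.1 Removing channels

For $m=(m_-,m_+)$, let $\mathcal H_m$ consist of the functions without components in the channels $(n,\sigma)$ with $n<m_\sigma$. Define $K_m(\kappa)$ by restricting the form of $K(\kappa)$ to $H^1_0(\mathcal L)\cap\mathcal H_m$. By Neumann bracketing at $x=\pm a$, its spectrum is discrete below
$$\Theta_m(\kappa)=\min_\sigma(\lambda_{m_\sigma}+\kappa v_\sigma).$$

An eigenvector of $K(\kappa)$ vanishes in every channel whose threshold is at most its energy. It is therefore a discrete eigenvector of some $K_m(\kappa)$.

Conversely, an eigenvector of $K_m(\kappa)$ is one of $K(\kappa)$ exactly when its normal derivative, taken from $\mathcal C$, vanishes in the removed channels. These finitely many *matching conditions* can be expressed by testing the equation against fixed functions. They therefore depend analytically on the parameters.

Taking their generic kernel in the Rellich eigenprojections of $K_m$ gives two facts.

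**(A)** Suppose that a branch with range in $\mathcal H_m$ satisfies $\varepsilon<\Theta_m$ at an endpoint. Then $(\varepsilon,P)$ extends analytically across that endpoint, with $KP=\varepsilon P$.

**(B)** Suppose that an analytic function $\varepsilon$ is an eigenvalue of $K(\kappa)$ throughout an interval, and that each threshold line either misses its graph or contains it. Then $\varepsilon$ is the eigenvalue of a branch there.

### 4.2 Proof of Theorem 1.4

*Stability.* The discrete eigenvalues of all the $K_m(\kappa)$ lie on countably many analytic arcs. Discard the countably many $\kappa$ at which:

- two arcs meet without coinciding;
- an arc meets a threshold line without coinciding with it; or
- the kernel of the matching conditions exceeds the generic kernel.

At every other $\kappa$, each eigenprojection of $K(\kappa)$ is the value of a branch.

*Transversality.* If $v_-v_+\le0$ or $v_-=v_+$, then $V-v_\sigma$ is semidefinite and is nonzero on an open set. So (T1) follows from unique continuation, and (T2) is void.

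For the other rays, fix $(n,\sigma)$ and put $\xi=\kappa v_\sigma$ and $\zeta=\kappa(v_{-\sigma}-v_\sigma)\neq0$. For a channel $c$ with transverse energy $\lambda_l$, let $\gamma_c^2=\lambda_l-\lambda_n$ in the lead $\sigma$, and $\gamma_c^2=\lambda_l-\lambda_n+\zeta$ in the other lead. Write $u_c$ for the component in $c$ of the trace at $r=0$.

Let $\mathcal A(\zeta)$ be the operator in $L^2(\mathcal C)$ with form
$$\int_{\mathcal C}\big(|\nabla\phi|^2+(w-\lambda_n)|\phi|^2\big)+\sum_{\gamma_c^2\ge0}\gamma_c|u_c|^2 .\tag{4.1}$$
Here $\phi\in H^1(\mathcal C)$ vanishes on $\partial\mathcal L$, and $u_c=0$ if $\gamma_c^2<0$. This operator has compact resolvent. A threshold solution $\Phi$ restricts to an eigenfunction of $\mathcal A(\zeta)$ with eigenvalue $\xi$.

The values $\zeta=\lambda_n-\lambda_l$ thus give only countably many pairs $(\xi,\zeta)$. Discarding their rays ensures (T2).

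Between these values, $\mathcal A(\zeta)$ is an analytic family, with analytic eigenvalues $\xi_k(\zeta)$. Discard the rays through their countably many crossings. Elsewhere the Feynman–Hellmann formula gives
$$\xi_k'\|\Pi_0\Phi\|^2=\sum_{c\text{ in lead }-\sigma,\ \gamma_c>0}\frac{|u_c|^2}{2\gamma_c}=\|\Pi_{-\sigma}\Phi\|^2 .$$
Consequently
$$\kappa\langle\Phi,(V-v_\sigma)\Phi\rangle=(\zeta\xi_k'-\xi_k)\|\Pi_0\Phi\|^2 .$$
This vanishes only when $\xi/\zeta$ is a critical value of the analytic function $\xi_k(\zeta)/\zeta$. There are countably many such values. ∎

### 4.3 Parametrization by the momentum

Fix $m$ and $\kappa_*>0$. Let $\mathcal T$ be the finite set of retained channels whose threshold at $\kappa_*$ is $\Theta_m(\kappa_*)$. Suppose that they have a common line $\lambda+\kappa v_\sigma$. Put
$$\tilde V=V-v_\sigma,\qquad\tilde K(\kappa)=H-\lambda+\kappa\tilde V .$$
Note that $\tilde V=0$ on the channels in $\mathcal T$.

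Let $\mathcal F$ be obtained from $H^1_0\cap\mathcal H_m$ by deleting the components in $\mathcal T$, with the piecewise $H^1$ norm. For $\phi\in\mathcal F$, let $u\in\mathbb C^{\mathcal T}$ be the $\mathcal T$-part of its trace from $\mathcal C$. We identify $u$ with the corresponding combination of transverse modes. Define
$$M(\gamma,\kappa)[\phi]=\int\big(|\nabla\phi|^2+(w-\lambda+\kappa\tilde V+\gamma^2)|\phi|^2\big)+\gamma|u|^2,\qquad \Phi=\phi+ue^{-\gamma r}.$$

For $\gamma>0$, the map $\phi\mapsto\Phi$ identifies $\ker M(\gamma,\kappa)$ with the eigenspace of $K_m(\kappa)$ at $\lambda+\kappa v_\sigma-\gamma^2$. For complex $(\gamma,\kappa)$, an element of the kernel satisfying the matching conditions gives a Dirichlet solution of $\tilde K(\kappa)\Phi=-\gamma^2\Phi$.

The form $M(0,\kappa_*)$ is coercive up to a compact form. A Schur complement therefore reduces $M$ near $(0,\kappa_*)$ to an analytic matrix. Its determinant does not vanish identically in $\gamma$ at $\kappa=\kappa_*$, because the spectrum of $K_m(\kappa_*)$ below $\Theta_m(\kappa_*)$ is discrete.

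For a branch, let $m$ be maximal such that $\operatorname{Ran}P(\kappa)\subset\mathcal H_m$ for all $\kappa$. This *index* exists by unique continuation.

**Lemma 4.1.** *Let the bias be transversal, and consider a branch of index $m$. Then $\varepsilon<\Theta_m$ on its interval. Suppose that $\varepsilon(\kappa_*)=\Theta_m(\kappa_*)$ at an endpoint $\kappa_*>0$. Then:*

1. *Exactly one threshold line $\lambda+\kappa v_\sigma$ meets $\varepsilon$ at $\kappa_*$ and lies above it near that endpoint.*
2. *There are $\varkappa(\gamma)$ and $\phi_i(\gamma)\in\ker M(\gamma,\varkappa(\gamma))$, analytic near $\gamma=0$, with $\varkappa(0)=\kappa_*$. The $\phi_i$ satisfy the matching conditions. For small $\gamma>0$, we have $\varepsilon(\varkappa)=\lambda+\varkappa v_\sigma-\gamma^2$ and the $\Phi_i$ form a basis of $\operatorname{Ran}P(\varkappa)$.*
3. *The matrix $\langle\phi_i(0),\tilde V\phi_l(0)\rangle$ is definite, and $\varkappa$ is not an even function.*

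*Proof.* The component of $P$ in the channel $(m_\sigma,\sigma)$ is nonzero outside a discrete set, and there $\varepsilon<\lambda_{m_\sigma}+\kappa v_\sigma$. An interior point of equality would be a tangency. By the Feynman–Hellmann formula, this contradicts (T1).

For (1), suppose that there are two such lines, so that $v_-\neq v_+$. If $v_-v_+\le0$, then $\varepsilon'$ lies between $v_-$ and $v_+$, and $\varepsilon$ cannot be below both lines.

If $v_-v_+>0$, normalize eigenfunctions in $L^2(\mathcal C)$ and let $\kappa\to\kappa_*$. The eigenvalue equation bounds them in $H^1(\mathcal C)$, because the leads contribute nonnegative terms to the form. A subsequence has a nonzero limit, which extends to a threshold solution. This contradicts (T2). So (1) holds and $M$ is defined.

By Weierstrass preparation and Puiseux's theorem, $\kappa$ along the branch is a convergent real power series $\varkappa$ in $s=\gamma^{1/N}$, for some $N$. Take an analytic basis of the generic kernel of $M$ and the matching conditions along this curve. At $s=0$, every nonzero vector in its span gives a threshold solution. By (T1), $\tilde V$ is definite on that span, and hence on the nearby spans.

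Taking imaginary parts in $M[\phi]=0$ gives
$$\operatorname{Im}\varkappa\,\langle\phi,\tilde V\phi\rangle+\operatorname{Im}(\gamma^2)\|\phi\|^2+\operatorname{Im}\gamma\,|u|^2=0 .\tag{4.2}$$
Thus $\varkappa$ is real whenever $s^N$ is real. As in Rellich's argument, taking $\arg s=\pi/N$ shows that only powers of $s^N$ occur. So $\varkappa$ is analytic in $\gamma$, and we choose the basis again with $N=1$.

By maximality of $m$, some $u(\phi_i)$ is not identically zero. Then (4.2) shows that $\varkappa$ is not identically real for imaginary $\gamma$. Hence it is not even. ∎

**Lemma 4.2.** *For a transversal bias, $\varepsilon(\kappa_*)=\Theta_m(\kappa_*)$ at every positive birth point.*

*Proof.* Otherwise (A) extends $(\varepsilon,P)$ across $\kappa_*$. By (B), $\varepsilon$ is the eigenvalue of a branch with projection $\hat P\ge P$ on a short interval to the left of $\kappa_*$. Let $\hat m$ be its index.

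If $\varepsilon(\kappa_*)<\Theta_{\hat m}(\kappa_*)$, then (A) extends $\hat P$ to the right. This forces $\hat P=P$, so the original branch continues beyond its birth point, a contradiction.

If equality holds, Lemma 4.1 applies to $\hat P$. Condition (T1), applied to $\operatorname{Ran}P(\kappa_*)$, gives $\varepsilon'(\kappa_*)\ne v_\sigma$. Then $\gamma^2=\lambda+\kappa v_\sigma-\varepsilon(\kappa)$ can be inverted analytically. So $\varkappa$ is even, contradicting Lemma 4.1(3). ∎

## 5. Transversal passage: proof of Proposition 2.2

Lemmas 4.1 and 4.2 give the threshold line. Shift time so that $t_*=0$, and remove the scalar phase generated by $\lambda+\kappa(t)v_\sigma$. Then (1.3) holds with $\tilde K$ in place of $K$.

### 5.1 An approximate solution

For real $E$, put $\gamma=\sqrt{-E}$ if $E\le0$ and $\gamma=-i\sqrt E$ if $E\ge0$. We shall use
$$\Big\|\int h(E)e^{-\gamma r}dE\Big\|^2_{L^2(\mathbb R_+)}\le C\int|E|^{1/2}|h(E)|^2dE .\tag{5.1}$$
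For $E>0$ this is Plancherel's theorem. For $E<0$ it is the boundedness of the Laplace transform on $L^2(\mathbb R_+)$.

Regard $\varkappa=\alpha+i\beta$ and the $\phi_i$ of Lemma 4.1 as functions of small real $E$. For $E<0$ we have $\beta=0$, and the Feynman–Hellmann formula gives
$$\varkappa'(E)\langle\phi_i,\tilde V\phi_l\rangle=\langle\Phi_i,\Phi_l\rangle .\tag{5.2}$$
Since $\varkappa>\kappa_*$ there, $\varkappa'<0$ and $\tilde V$ is negative definite on the span.

Fix one basis vector $\phi=\phi_i$. For $E>0$, (4.2) and Lemma 4.1(3) give a number $\nu\ge1/2$ with
$$-\beta\asymp E^\nu,\qquad\sqrt E\,|u|^2\le CE^\nu .\tag{5.3}$$

Let $\theta$ be the inverse function of $\kappa(t)$, so that $\theta'<0$. Put
$$\tau(E)=\theta(\alpha)+i\theta'(\alpha)\beta,\qquad S(E)=\int_0^E\tau .$$
Then $|\tau|\le C|E|^{1/2}$. For $E<0$, $\tau$ is real and $\tau'>0$. For $E>0$, $\operatorname{Im}S\asymp E^{\nu+1}$.

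Fix a smooth cutoff $A$ with small support, equal to $1$ near $0$, and define
$$\psi_\eta(t)=(2\pi\eta)^{-1/2}\int A(E)\,e^{i(S(E)-Et)/\eta}\,\Phi(E)\,dE .$$
By (5.1) and the equation for $\Phi$, this is a $C^1$ function with values in the domain of $H$.

**Lemma 5.1.** *For small $\delta$, uniformly in $\eta$,*
$$\|U(\delta,-\delta)\psi_\eta(-\delta)-\psi_\eta(\delta)\|\le C\delta^{1/4}.$$

*Proof.* Applying $i\eta\partial_t-\tilde K(\kappa(t))$ replaces $\Phi$ in the integral by $(\varkappa-\kappa(t))\tilde V\phi$.

Write $\kappa=\kappa(t)$. By Taylor's formula, $t=\theta(\alpha)+\theta'(\alpha)(\kappa-\alpha)+\varrho\,(\kappa-\alpha)^2$, with $\varrho$ smooth in $(\kappa,\alpha)$. Hence
$$D\,(\varkappa-\kappa)=\tau-t-\varrho\beta^2,\qquad D:=\theta'(\alpha)+\varrho\,(\kappa-\bar\varkappa),$$
and $D\neq0$ for small $t$ and $E$.

The factor $\tau-t$ arises from applying $-i\eta\partial_E$ to the exponential. We integrate by parts; there is no term at $E=0$, by continuity. The result is $(i\eta\partial_t-\tilde K)\psi_\eta=\eta I(t)$, where
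$$I(t)=(2\pi\eta)^{-1/2}\int B(t,E)\,e^{i(\operatorname{Re}S-Et)/\eta}dE,$$
$$B=e^{-\operatorname{Im}S/\eta}\Big[i\partial_E\frac{A\tilde V\phi}{D}-\frac{\beta^2}{\eta}\,\frac{\varrho A\tilde V\phi}{D}\Big].$$

On each side of $0$, the functions $\phi$, $D$, $\varrho$ are smooth in $\sqrt{|E|}$. Moreover $\eta^{-1}E^{2\nu}e^{-cE^{\nu+1}/\eta}\le CE^{\nu-1}\le CE^{-1/2}$ for $E>0$. Therefore
$$\|\partial_t^l\partial_E^nB\|\le C|E|^{-1/2-n},\qquad l,n\in\{0,1\}.$$

By Duhamel's formula it suffices to bound $\int_{-\delta}^\delta\|I\|\,dt$. Writing $B(t,E)=B(0,E)+\int_0^t\partial_{t'}B(t',E)\,dt'$ reduces this to amplitudes independent of $t$.

Decompose such an amplitude smoothly into dyadic pieces $|E|\asymp k$, where $k=2^{-n}$. Plancherel's theorem, one integration by parts, and the trivial bound give respectively
$$\|I_k\|_{L^2}\le C,\qquad\|tI_k\|_{L^2}\le C(k^{1/2}+\eta/k),\qquad\|I_k\|_{L^\infty}\le C(k/\eta)^{1/2}.$$
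Since $\|I_k\|_{L^1}^2\le C\|I_k\|_{L^2}\|tI_k\|_{L^2}$, it follows that
$$\int_{-\delta}^\delta\|I_k\|\,dt\le C\min\big\{\delta^{1/2},\ k^{1/4}+(\eta/k)^{1/2},\ \delta(k/\eta)^{1/2}\big\}.$$
Use the third bound for $k\le\eta/\delta$ and the first two for $k>\eta/\delta$. The sum over $k$ is $O(\delta^{1/4})$. ∎

### 5.2 Before and after the threshold

Fix a small $\delta$, and let $E_\delta<0$ solve $\tau(E_\delta)=-\delta$. Put $c=1/(2\nu+2)$. Split $\psi_\eta$ into four parts by smooth cutoffs at the scales $\eta^{3/4}$ and $\eta^c$.

*The part $|E|\le2\eta^{3/4}$.* Its $\phi$-component has norm $O(\eta^{1/4})$. By (5.1), its $\mathcal T$-component has squared norm $O(\eta^{1/8})$.

*The part $E\ge\eta^c$.* It is exponentially small, since $\operatorname{Im}S/\eta\gtrsim\eta^{-1/2}$.

*The part $E\le-\eta^{3/4}$.* Here $\|\partial_E^n\Phi\|\le C_n|E|^{-n-1/4}$. Where $|\tau-t|\gtrsim\delta$, each integration by parts gains a factor $\eta/|E|\le\eta^{1/4}$. So this part is $o(1)$ at $t=\delta$. At $t=-\delta$, stationary phase gives $e^{i\vartheta_\eta}\tau'(E_\delta)^{-1/2}\Phi(E_\delta)+o(1)$, with $\vartheta_\eta$ real.

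*The part $\eta^{3/4}\le E\le2\eta^c$.* Here $\tau\to0$, so the same integration by parts makes the $\phi$-component $o(1)$ at $t=\pm\delta$. The $\mathcal T$-component $h_\eta(t,r)$ solves $i\eta\partial_th_\eta=-\partial_r^2h_\eta$. By (5.1) and (5.3), it is bounded in $L^2$ and $\|\partial_r^2h_\eta\|=O(\eta^c)$. The derivative of its real phase is
$$\operatorname{Re}\tau-t+\frac{\eta r}{2\sqrt E}.$$
At $t=-\delta$, this is at least $c_\delta(1+\eta r)$ for all $r\ge0$, so $\|h_\eta(-\delta)\|\to0$. For $t\ge\delta$ and bounded $r$, its modulus is at least $\delta/2$. There $h_\eta$ and $\partial_rh_\eta$ are $O(\eta^N)$ for every $N$.

On the channels in $\mathcal T$, the operator $\tilde K(\kappa)$ acts as $-\partial_r^2$ for every $\kappa$. Hence $Jh_\eta$ solves the full equation up to $O(\eta^N)$ on any interval $[\delta,T]$. It tends weakly to zero, and $\|\tilde KJh_\eta\|\to0$. We have proved that $\psi_\eta(\delta)$ escapes, and that
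$$\psi_\eta(-\delta)=e^{i\vartheta_\eta}\tau'(E_\delta)^{-1/2}\Phi(E_\delta)+o(1).$$

By (5.2), the basis $\tau'(E_\delta)^{-1/2}\Phi_i(E_\delta)$ of $\operatorname{Ran}P(\kappa(-\delta))$ has Gram matrix $\langle\phi_i,\tilde V\phi_l\rangle/\theta'$. This has a positive definite limit as $\delta\to0$.

Lemma 5.1 therefore shows that $U(\delta,-\delta)$ maps unit vectors of this space to within $C\delta^{1/4}+o(1)$ of an escaping family. By (2.1), the given state reaches this space up to $o(1)$. Letting $\delta\to0$ completes the proof. ∎

## 6. Contacts of arbitrary order: proof of Proposition 2.3

### 6.1 The threshold resonance

At a contact $\kappa_0$, use §4.3 with $m=(1,1)$ and $\mathcal T=\{(1,-)\}$. The kernel of $M(0,\kappa_0)$ is nontrivial, since $M$ is singular at points arbitrarily close by.

The map $\phi\mapsto u$ is injective on this kernel. For $d=0$, a solution with $u=0$ vanishes on a lead and hence everywhere. For $j=1$, a nonzero solution with $u=0$ would be an eigenfunction at the bottom of the spectrum. It would be a multiple of a positive function, and this contradicts $u=0$.

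The kernel is thus one-dimensional. With $u=1$, the scalar Schur complement has $\gamma$-derivative $1$. Its zero set is therefore a real analytic graph $\gamma=\Gamma(\kappa)$, along which the kernel is spanned by a real analytic $\phi(\kappa)$ with $u=1$. Near $\kappa_0$,
$$\varepsilon_j=\Theta-\max(\Gamma,0)^2,\qquad\Gamma\not\equiv0 .$$
This proves the first assertions of the proposition, with $\ell$ the order of the zero of $\Gamma$.

### 6.2 The model problem

For $s\ne0$, put $b_s(y)=\sqrt{2|s|^\ell}\,e^{-|s|^\ell y}$.

**Lemma 6.1.** *There is a solution $F\in C^\infty(\mathbb R;H^2(\mathbb R_+))$ of*
$$i\partial_sF=-\partial_y^2F,\qquad\partial_yF(s,0)=-(-s)^\ell F(s,0),$$
*with the following asymptotics in $L^2(\mathbb R_+)$:*
$$F(s)-e^{i\vartheta(s)}b_s\to0\quad(s\to-\infty),$$
$$F(s)-\sqrt{p_\ell}\,e^{i\vartheta(s)}b_s-e^{is\partial_y^2}h\to0\quad(s\to+\infty).$$
*Here $\vartheta$ is real, and $h\in L^2(\mathbb R)$ has Fourier transform supported in $[0,\infty)$.*

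*Proof.* We look for $F=\int c(E)e^{-iEs-\gamma y}dE$, with $\gamma(E)$ as in §5.1. Put $z=-E$, with $\arg z=-\pi$ for $E>0$. The boundary condition becomes
$$(-i\partial_z)^\ell c=z^{1/2}c ,\tag{6.1}$$
an equation which appears in [13].

Let $\beta=\ell+\frac12$ and $q=e^{2\pi i/\beta}$, and work on the Riemann surface of $\log z$. Equation (6.1) has a basis of solutions of the form $z^k$ times an entire function of $z^\beta$, for $0\le k<\ell$. Every solution is therefore $C^\ell$ across $E=0$.

The rotation $c(z)\mapsto c(qz)$ acts on this basis with eigenvalues $q^k$. Hence every solution $G$ satisfies
$$\sum_{k=0}^\ell a_kG(q^kz)=0,\qquad\text{where}\quad\sum_ka_kX^k=\prod_{k=0}^{\ell-1}(1-q^{-k}X).\tag{6.2}$$

Put $Z=e^{-i\pi/2}(\ell/\beta)z^{\beta/\ell}$. The Meijer function
$$G(z)=G^{\ell,0}_{0,\ell}\big((Z/\ell)^\ell\,\big|\,0,\tfrac1\beta,\dots,\tfrac{\ell-1}\beta\big)$$
solves (6.1). By Barnes' expansion [10, §5.7], in closed subsectors of $|\arg Z|<\pi$,
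$$G(z)\sim C\,z^{-(\ell-1)/(4\ell)}e^{-Z}\big(1+c_1Z^{-1}+\cdots\big),\qquad C\neq0 .$$
This expansion may be differentiated. Using (6.2), define
$$c(z)=\sum_{0\le k\le\ell/2}a_kG(q^kz)=-\sum_{\ell/2<k\le\ell}a_kG(q^kz).$$

For $E>0$, the terms of the second sum have
$$\arg Z=-\frac{3\pi}2-\frac\pi{2\ell}+\frac{2\pi k}\ell\in\Big(-\frac\pi2,\frac\pi2\Big).$$
So $c$ decays rapidly as $E\to+\infty$.

For $E<0$, the terms of the first sum have $\arg Z=-\frac\pi2+\frac{2\pi k}\ell$. They decay rapidly, except for $k=0$ and, when $\ell$ is even, $k=\ell/2$. These two terms are symbols of order $-(\ell-1)/(4\ell)$ multiplied by $e^{\pm i(\ell/\beta)z^{\beta/\ell}}$. The moduli of their leading coefficients are in the ratio $1:|a_{\ell/2}|$. Gauss' binomial formula gives
$$|a_{\ell/2}|=\prod_{k=1}^{\ell/2}\frac{|1-q^{\ell+1-k}|}{|1-q^k|}=\sqrt{p_\ell}.$$

Cut the two oscillating terms off smoothly to $z\ge1$. Their phases in the integral for $F$ have derivatives $s\pm z^{1/(2\ell)}$. Integration by parts defines these integrals and, together with (5.1), gives the stated regularity of $F$.

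For large $|s|$, rescale $z$ by $|s|^{2\ell}$. Stationary phase then applies with large parameter $|s|^{2\ell+1}$, and nonstationary regions contribute $o(1)$. The term $k=0$ is stationary only for $s<0$, and the term $k=\ell/2$ only for $s>0$. The stationary point is $z=|s|^{2\ell}$. Up to a phase and an error $o(1)$, each term contributes its leading coefficient times
$$\sqrt{4\pi\ell}\,|s|^{\ell-1/2}\,|s|^{-(\ell-1)/2}e^{-|s|^\ell y}=\sqrt{2\pi\ell}\;b_s .$$

The remaining amplitude decays rapidly. By (5.1), we may approximate it by amplitudes in $C_0^\infty(\mathbb R\setminus\{0\})$, uniformly in $s$. Its part with $E<0$ then tends to zero as $|s|\to\infty$. Its part with $E>0$ is a free wave with positive momenta, which leaves $y>0$ as $s\to-\infty$. Normalizing $F$ finishes the proof. ∎

### 6.3 Matching

Put the contact at $t=0$, and remove the scalar phase as in §5. Then
$$g(t):=\Gamma(\kappa(t))=c(-t)^\ell(1+O(t)),\qquad c>0 .$$
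Define $t_\eta$ by $c^2t_\eta^{2\ell+1}=\eta$, and put
$$L=(t_\eta/\eta)^{1/2}=(ct_\eta^\ell)^{-1},\qquad s=t/t_\eta,\qquad y=r/L .$$
Fix a small $\delta$ and a large $\Lambda$.

*Away from the contact.* Suppose that $\Lambda t_\eta\le|t|\le\delta$ and $g>0$. Put $N=\sqrt{2g}$, $\phi=\phi(\kappa(t))$ and
$$X=N(\phi+e^{-gr}\varphi_1)-\tfrac{i\eta}2\dot N\,r^2e^{-gr}\varphi_1 .$$
Up to sign, the first term is $(1+O(\delta))\,b(t)$. The second has norm $O(\eta|t|^{-2\ell-1})=O(\Lambda^{-1})$.

We have $\partial_t(Ne^{-gr})=\dot N(1-2gr)e^{-gr}$ and $(-\partial_r^2+g^2)(r^2e^{-gr})=(4gr-2)e^{-gr}$. These identities give
$$\eta^{-1}\|(i\eta\partial_t-\tilde K-g^2)X\|\le C\big(|t|^{\ell/2-1}+\eta|t|^{-2\ell-2}\big).$$
By Duhamel's formula, the evolution follows $b(t)$ in this region, up to a phase and an error $O(\delta^{1/2}+\Lambda^{-1})$.

*Near the contact.* For $|s|\le\Lambda$, put $e(s)=(-s)^\ell-Lg(t)$. This is $O_\Lambda(t_\eta)$ in $C^1$. Choose $Y\in C_0^\infty[0,\infty)$ with $Y(0)=0$ and $Y'(0)=1$, and set
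$$\psi(t)=L^{-1/2}F(s,0)\,\phi+L^{-1/2}\big[F(s,y)+e(s)F(s,0)Y(y)\big]\varphi_1 .$$
At $r=0$, the second term has the same value and derivative as $L^{-1/2}F(s,0)e^{-gr}\varphi_1$. Hence $\psi(t)$ lies in the domain of $H$.

Since $\eta\partial_t=L^{-2}\partial_s$ and $g=O_\Lambda(L^{-1})$, we get
$$\|(i\eta\partial_t-\tilde K)\psi\|\le C_\Lambda L^{-2}(L^{-1/2}+t_\eta).$$
Since $dt/\eta=L^2ds$, the total Duhamel error is $o(1)$. At $s=\pm\Lambda$, whenever $b(t)$ exists, it equals $\pm L^{-1/2}b_s(y)\varphi_1+o(1)$.

*The emitted wave.* Approximate the $h$ of Lemma 6.1 by $h_1$, with Fourier transform in $C_0^\infty(0,\infty)$. On bounded sets of $y$, the wave $e^{is\partial_y^2}h_1$ and its derivatives are $O(s^{-2})$. Therefore
$$L^{-1/2}J(y)\,(e^{is\partial_y^2}h_1)(y)\,\varphi_1$$
solves the full equation for all $s\ge\Lambda$, with total Duhamel error $O(\Lambda^{-1})$. It is supported in $r\ge L/2$, and its image under $\tilde K$ is $O(L^{-2})$.

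Combine these three steps with Lemma 6.1, and use (2.1) for $|t|\ge\delta$. Let first $\eta\searrow0$, then $\Lambda\to\infty$, and finally $h_1\to h$ and $\delta\to0$. This proves Proposition 2.3. The direction in which $\kappa(t)$ moves was not used. ∎

## 7. Failure of the strong limit: proof of Corollary 1.6

Use (4.1) with $(n,\sigma)=(1,-)$ and $\zeta\ge0$. Let $\xi_1(\zeta)$ be the lowest eigenvalue of $\mathcal A(\zeta)$. Minimizing the energy over the leads shows that $K(\kappa)$ has spectrum below $\Theta(\kappa)$ exactly when $\xi>\xi_1(\zeta)$.

For $\zeta>0$, the positivity argument of §6.1 shows that $\xi_1$ is simple, hence analytic. Using its normalized eigenfunction as a trial function at nearby $\zeta$ gives
$$\xi_1''\le\sum_{c\text{ in lead }+}\gamma_c''\,|u_c|^2<0 .$$
The last inequality is strict by unique continuation. As $\zeta\to\infty$, $\xi_1$ increases to the lowest eigenvalue $\xi_\infty$ of the problem with a Dirichlet condition at $x=a$.

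We choose the sample so that $\xi_1(0)<0<\xi_\infty$.

- If $d=0$, take $w\le0$ with $0<\|w\|_\infty<(\pi/4a)^2$. A constant trial function gives $\xi_1(0)<0$, while $\xi_\infty\ge(\pi/4a)^2-\|w\|_\infty>0$.
- If $d\ge1$, take $w=0$ and a tube with a slight bulge, $\mathbb R\times\mathfrak D\subsetneq\mathcal L\subset\mathbb R\times\mathfrak D'$, where $\lambda_1(\mathfrak D')>\lambda_1-(\pi/4a)^2$. Then $\xi_\infty>0$. The function $\varphi_1$, constant in $x$ and extended by zero, has form value $0$ at $\zeta=0$. By unique continuation it is not an eigenfunction, so $\xi_1(0)<0$.

The function $\xi_1(\zeta)/\zeta$ now attains a positive maximum $c$ at some $\zeta_0>0$. Take any $\zeta_1>\zeta_0$, and put
$$v_-=c\zeta_1,\qquad v_+=(1+c)\zeta_1 .$$
Along this ray, $\xi-\xi_1(\zeta)=c\zeta-\xi_1(\zeta)$ is positive except for a nondegenerate double zero at $\zeta_0$. So there is exactly one contact, at $\kappa_0=\zeta_0/\zeta_1\in(0,1)$.

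Regard the scalar Schur complement of §6.1 as a function of $(\gamma,\xi,\zeta)$. Its derivatives in $\gamma$ and $\xi$ at the contact are $1$ and $-\|\Pi_0\phi\|^2$. It vanishes when $\gamma=0$ and $\xi=\xi_1(\zeta)$. Hence $\Gamma\asymp\xi-\xi_1(\zeta)$, and the contact has order $2$.

Thus $R_1=p_2=(3-\sqrt5)/2$ and $\varepsilon_1(0)<\lambda_1$. By Theorem 1.5, $\rho_\eta(t)\phi_1$ converges weakly but not strongly. ∎
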